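\documentclass[3p,times,preprint]{elsarticle}
\biboptions{sort&compress}
\usepackage{amssymb,amsmath}

\begin{document}

\begin{frontmatter}

\title{Phantom doomsdays in Born-Infeld gravity: Uniform quantum bounds and the role of the clock}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Phantom dark energy can end the universe in a big rip, a Little Rip (LR) or a Little Sibling of the Big Rip (LSBR). In Eddington-inspired-Born-Infeld (EiBI) gravity, the case for their quantum avoidance rests on the decay of approximate wave functions for particular equations of state and factor orderings. We treat the exact Wheeler-DeWitt potential of any phantom fluid whose pressure decreases without bound. With the anisotropy as internal time, we prove that the probability for the auxiliary scale factor to exceed $B$ is at most $(b_*/B)^3$ at all times. The scale $b_*$ is explicit and the exponent is optimal. The bound holds for all power-law orderings, all self-adjoint extensions and all states in the domain of the evolution operator. It implies that the expected energy density and squared Hubble rate stay bounded for every such fluid. For the LR and LSBR so does the physical volume, which diverges in general relativity. We also show how far the avoidance goes. If time is read from dust coupled to the physical metric, the current into the doomsday can be cancelled if and only if the event lies at a finite cosmic time. With that clock the LR and LSBR persist, even when the DeWitt criterion holds.
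\end{abstract}

\end{frontmatter}

\section{Introduction}
Extensions of General Relativity (GR) are often judged by what they do to its singularities. The EiBI theory \cite{Banados} is a Palatini theory with two metrics, a physical one that couples to matter and an auxiliary one that is compatible with the connection. It removes the big bang of a radiation dominated universe. Its isotropic and Bianchi I cosmologies are well understood at the classical level \cite{Delsate,Cho,Harko}.

The late universe is more problematic. A phantom fluid can make the scale factor and the Hubble rate diverge, either at a finite cosmic time, as in the big rip (BR) \cite{Caldwell}, or at an infinite one, as in the LR \cite{Frampton} and the LSBR \cite{Sibling}. All three events survive in the classical EiBI theory \cite{BCC13,BCC14,ABCC}.

Their quantum fate has been studied through the Wheeler-DeWitt (WDW) equation and the DeWitt criterion \cite{DeWitt}, which asks the wave function to vanish at the event. Albarran, Bouhmadi-L\'opez, Chen and Chen \cite{ABCC} verified the criterion for the LR and LSBR, using two factor orderings and the leading term of the potential. They also estimated the expected auxiliary scale factor, which for one ordering required a phenomenological weight. The criterion has been verified for the BR as well, with a fluid \cite{BC16,BCC18} and with a scalar field \cite{ABCC18}; see Ref.~\cite{Review} for a review. These works do not provide a unitary evolution, so they cannot bound the physical density in time. Moreover, Kiefer, Kwidzinski and Piontek \cite{KKP} showed in GR that the wave function can decay at a BR while its current does not, and Barboza and Lemos \cite{Barboza} found quantizations in which the BR survives.

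We borrow two ideas from GR. The first is the conjecture of Gotay and Demaret \cite{Gotay}, developed by Gielen and Men\'endez-Pidal \cite{Gielen}, that unitarity removes precisely those events that the chosen clock reaches in a finite time. The second is the Hilbert space of Paw{\l}owski and Ashtekar \cite{PA} for a scalar clock with a cosmological constant, in which the universe recollapses from infinite volume. In that model the volume has to be replaced by a bounded function of itself. For a doomsday this would not be enough, because the question is whether unbounded observables remain finite.

In this paper we answer that question for a general phantom fluid, without approximating the potential. We obtain (a) the exact range of power-law orderings for which the DeWitt criterion holds, Eq.~\eqref{dewitt}; (b) an optimal probability bound, uniform in time, with the anisotropy as a clock, Eqs.~\eqref{main} and \eqref{tail}; (c) explicit bounds on the physical density and Hubble rate, Eqs.~\eqref{ubound}--\eqref{LRbound}; and (d) a necessary and sufficient condition for cancelling the current into the doomsday in cosmic time, which follows from Eq.~\eqref{flux}.

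\section{The EiBI model: A general phantom doomsday}
In units where $8\pi G_N=c=1$, the action is \cite{Banados}
\begin{equation}
\mathcal{S}=\frac{2}{\kappa}\int d^4x\Big[\sqrt{|g_{\mu\nu}+\kappa R_{\mu\nu}(\Gamma)|}-\lambda\sqrt{-g}\Big]+S_m(g),
\end{equation}
with $\kappa>0$ and $\lambda>0$. As in Refs.~\cite{ABCC,BCC18}, we quantize the classically equivalent action of Ref.~\cite{Delsate},
\begin{equation}
\mathcal{S}_a=\int d^4x\Big\{\sqrt{-q}\Big[R(q)+\frac{q^{\mu\nu}g_{\mu\nu}-2}{\kappa}\Big]-\frac{2\lambda}{\kappa}\sqrt{-g}\Big\}+S_m(g).
\label{action}
\end{equation}
We have absorbed a factor $\lambda$ into $q_{\mu\nu}$, so our auxiliary scale factor $b$ is $\sqrt{\lambda}$ times that of Ref.~\cite{ABCC}.

Matter is a perfect fluid with density $\rho(a)$ and pressure $p=-\rho-\frac{a}{3}\frac{d\rho}{da}$, where $a$ is the physical scale factor. We define
\begin{equation}
u=\lambda+\kappa\rho,\qquad s=\lambda-\kappa p,\qquad m=a^3u,
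\end{equation}
so that $dm/da=3a^2s$. Our only assumption on the fluid is that $\rho$ is twice continuously differentiable on an interval $a_0\le a<a_\infty\le\infty$, where
\begin{equation}
u(a_0)>1,\qquad \rho+p\le0,\qquad \frac{dp}{da}\le0,\qquad \lim_{a\to a_\infty}p=-\infty.
\label{class}
\end{equation}
The first condition says that the density, including the cosmological constant $(\lambda-1)/\kappa$, is positive. It follows that $1<u\le s$ and that neither function decreases.

The class \eqref{class} contains the BR, for which $p=w\rho$ and $\rho\propto a^{\epsilon}$ with $\epsilon=-3(1+w)>0$. It contains the two models of Ref.~\cite{ABCC},
\begin{align}
\textrm{LR:}&\quad p=-\rho-A\sqrt{\rho}, & \sqrt{\rho}&=\sqrt{\rho_0}+\tfrac32A\ln(a/a_0),\nonumber\\
\textrm{LSBR:}&\quad p=-\rho-A, & \rho&=\rho_0+3A\ln(a/a_0),
\label{models}
\end{align}
with $A,\rho_0>0$. Since $a_\infty$ may be finite, it also contains phantom fluids of the big freeze and sudden types.

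We take both metrics to be of axisymmetric Bianchi I form,
\begin{align}
ds_g^2&=-N^2d\tau^2+a^2\big[e^{2\tilde\beta}(dz_1^2+dz_2^2)+e^{-4\tilde\beta}dz_3^2\big],\nonumber\\
ds_q^2&=-M^2d\tau^2+b^2\big[e^{2\beta}(dz_1^2+dz_2^2)+e^{-4\beta}dz_3^2\big].
\end{align}
This includes the flat isotropic universe, and it supplies a clock without adding any field to the theory. Let $x=\ln b$, $X=N/M$ and $Y=a/b$. For unit comoving volume, the action \eqref{action} gives
\begin{equation}
\mathcal{L}=\frac{6b^3}{M}(\dot\beta^2-\dot x^2)+\frac{Mb^3}{\kappa}\Big[X^2+Y^2\big(2e^{2(\tilde\beta-\beta)}+e^{-4(\tilde\beta-\beta)}\big)-2\Big]-\frac{2M}{\kappa}Xm(a).
\label{lag}
\end{equation}
The equations for $\tilde\beta$, $X$ and $a$ are algebraic:
\begin{equation}
\tilde\beta=\beta,\qquad X=\frac{m}{b^3},\qquad 3ab^4=m\frac{dm}{da}.
\label{alg}
\end{equation}
The last two are equivalent to
\begin{equation}
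b^4=a^4us,\qquad Y^2=(us)^{-1/2}<1,\qquad X^2=\frac{u}{s}Y^2=u^2Y^6.
\label{XY}
\end{equation}
Let $\nu=d\ln a/d\ln b$. We have $du/d\ln a=3(s-u)$ and $ds/da\ge0$. The inequality of arithmetic and geometric means then gives
\begin{equation}
\frac1\nu=1+\frac14\frac{d\ln(us)}{d\ln a}\ge\frac{u+3s}{4u}\ge\Big(\frac su\Big)^{3/4}\ge1.
\label{nu}
\end{equation}
Therefore $b$ increases with $a$ from a value $b_0=e^{x_0}$, and every doomsday in the class \eqref{class} lies at $b=\infty$. From now on $a$, $u$, $s$ and $m$ are functions of $x$, and a prime denotes $d/dx$.

\section{The EiBI quantum geometrodynamics: The anisotropy as a clock}

\subsection{The reduced Hamiltonian and its exact potential}
The solution of Eqs.~\eqref{alg} is non-degenerate by Eq.~\eqref{nu}, so it can be substituted into the Lagrangian. This is the Lagrangian counterpart of the elimination of second class constraints in Refs.~\cite{ABCC,BCC18}, and it leads to the same potential:
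\begin{equation}
\mathcal{L}=\frac{6b^3}{M}(\dot\beta^2-\dot x^2)-\frac{MG}{\kappa b^3},\qquad G=2b^6-3a^2b^4+m^2.
\end{equation}
The momenta are $p_x=-12b^3\dot x/M$ and $p_\beta=12b^3\dot\beta/M$. The latter is conserved, and the Hamiltonian constraint is
\begin{equation}
p_x^2=p_\beta^2+\hbar^2U,\qquad U=\frac{24G}{\kappa\hbar^2}.
\label{constraint}
\end{equation}

A general fluid can be handled because the last of Eqs.~\eqref{alg} makes $G$ stationary with respect to $a$ at fixed $b$. Hence
\begin{equation}
G'=12b^6(1-Y^2),\qquad G''=b^6(72-48Y^2-24\nu Y^2).
\label{derivs}
\end{equation}
No derivative of the equation of state appears here except through $\nu\in(0,1]$. In addition, Eqs.~\eqref{XY} give
\begin{equation}
\frac{G}{b^6}=2-\Big(3-\frac us\Big)Y^2=(1-Y^2)^2(2+Y^2)+(u^2-1)Y^6,\qquad G'-6G=6a^6u(s-u)\ge0.
\end{equation}
Thus $G/b^6$ is positive and non-decreasing, and it tends to $2$. Since $G'\le12b^6$ and $0\le G''\le72b^6$, there is a constant $\eta\ge6$ such that
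\begin{equation}
U>0,\qquad 6U\le U'\le\eta U,\qquad 0\le U''\le\eta^2U\qquad(x\ge x_0).
\label{Uprop}
\end{equation}
If $us\ge36$ at $a_0$, then $G\ge3b^6/2$ and one can take $\eta=8$ for every fluid.

The mean Hubble rates of the two metrics are $H_q=\dot x/M$ and $H=\nu H_q/X$. Equations \eqref{XY} and \eqref{nu} imply $\nu/X\le\sqrt u$, so
\begin{equation}
H_q^2=\frac{G}{6\kappa b^6}+\frac{p_\beta^2}{144b^6}\to\frac{1}{3\kappa},\qquad H^2=\frac{\nu^2}{X^2}H_q^2\le uH_q^2.
\label{hubble}
\end{equation}
Because $H_q$ never vanishes, every expanding solution runs into the doomsday. Along it, the anisotropy and the cosmic time $t$ of the physical metric obey
\begin{equation}
\Big|\frac{d\beta}{dx}\Big|=\frac{|p_\beta|}{\sqrt{p_\beta^2+\hbar^2U}},\qquad \frac{dt}{dx}=\frac{X}{H_q}.
\label{clocks}
\end{equation}
For $p_\beta\neq0$ the anisotropy is monotonic, and it reaches the doomsday at a finite value. The cosmic time $t_\infty$ of the event is finite if and only if $\int^\infty X\,dx$ converges. It is finite for the BR. It is infinite for the LR and LSBR, where asymptotically $X\propto x^{-1}$ and $X\propto x^{-1/2}$, respectively.

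\subsection{Wheeler-DeWitt equation: general factor ordering}
We quantize the constraint \eqref{constraint} as
\begin{equation}
\big(f_1\,\partial_x\,f_2\,\partial_x\,f_3-\partial_\beta^2+U\big)\Psi=0,
\end{equation}
where the $f_i(x)$ are smooth positive functions with $f_1f_2f_3=1$. In terms of $\varphi=f_3\sqrt{f_2}\,\Psi$, this reads
\begin{equation}
-\partial_\beta^2\varphi=\Theta\varphi,\qquad \Theta=-\partial_x^2-U+r,\qquad r=\frac{(\sqrt{f_2})''}{\sqrt{f_2}}.
\label{wdw}
\end{equation}
We allow any ordering for which $r_0=\sup_{x\ge x_0}|r|$ is finite. This covers all power laws $f_i=b^{\alpha_i}$, for which $r=\alpha_2^2/4$. The isotropic WDW equation is $\Theta\varphi=0$.

Our estimates use variation of constants around the Liouville-Green functions \cite{Olver}. Fix $E\ge0$ and define, for $x\ge x_0$,
\begin{equation}
Q=U+E,\qquad S=\int_{x_0}^x\sqrt{Q}\,dx,\qquad h=Q^{-1/4}e^{-iS},\qquad \ell(x)=\int_x^\infty|h|^2dx.
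\end{equation}
The function $h$ has $p_x<0$ and so describes expansion. Differentiating twice gives
\begin{equation}
h''+(Q+\delta)h=0,\qquad \delta=\frac{Q''}{4Q}-\frac{5Q'^2}{16Q^2}.
\end{equation}
From Eq.~\eqref{Uprop} we obtain
\begin{equation}
|\delta|\le\eta^2,\qquad \frac{2}{\eta\sqrt Q}\le\ell\le\frac{1}{3\sqrt U}.
\label{ell}
\end{equation}

For any function $\varphi$, define $C=(C_+,C_-)$ by $C_+=\frac i2(\bar h\varphi'-\bar h'\varphi)$ and $C_-=-\frac i2(h\varphi'-h'\varphi)$. Since $\bar hh'-h\bar h'=-2i$, we have exactly
\begin{equation}
\varphi=C_+h+C_-\bar h,\qquad \varphi'=C_+h'+C_-\bar h',\qquad C_+'=\frac i2\bar h\,\xi,\qquad C_-'=-\frac i2h\,\xi,
\label{voc}
\end{equation}
where
\begin{equation}
\xi=\varphi''+(Q+\delta)\varphi=-(\Theta-E)\varphi+(r+\delta)\varphi.
\label{xi}
\end{equation}
In particular, $|\varphi|\le\sqrt2\,|h||C|$ and $|C'|=|h||\xi|/\sqrt2$.

Suppose first that $\Theta\varphi=E\varphi$. Then $|C'|\le(r_0+\eta^2)|h|^2|C|$. By Gronwall's inequality $C$ has a limit, and
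\begin{equation}
|C(x)-C(\infty)|\le\big(e^{(r_0+\eta^2)\ell(x)}-1\big)|C(\infty)|.
\label{gronwall}
\end{equation}
The solutions are therefore in one-to-one correspondence with the vectors $C(\infty)\in\mathbb{C}^2$, and every non-zero solution has an envelope proportional to $b^{-3/2}$. Returning to $\Psi$, we find that for power-law orderings, and for every fluid in the class \eqref{class},
\begin{equation}
\Psi\to0\ \textrm{at the doomsday}\quad\Longleftrightarrow\quad \alpha_2+2\alpha_3>-3.
\label{dewitt}
\end{equation}

The orderings of Refs.~\cite{ABCC,BCC18} have $(\alpha_2,\alpha_3)=(0,0)$ and $(-3/2,0)$, and both satisfy this inequality. The plain second derivative with respect to the volume $b^3$ has $(-3,0)$ and violates it. The DeWitt criterion thus depends on the ordering, and we turn to probabilities.

\subsection{Unitary evolution and the probability of a large universe}
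We leave the early universe arbitrary. The function $U-r$ may continue below $x_0$ as any real, locally integrable function on an interval $(x_-,\infty)$, with $x_-\ge-\infty$. The operator $\Theta$ is real and symmetric in $L^2(dx)$, so it has self-adjoint extensions \cite[Theorem X.3]{RS}. We choose any one of them. Following Ref.~\cite{PA}, the physical states are the positive frequency solutions of Eq.~\eqref{wdw},
\begin{equation}
\varphi_\beta=e^{-i\beta\sqrt\Theta}\varphi_0,\qquad \|\varphi_0\|=1,
\end{equation}
with $\varphi_0$ in the spectral subspace $\Theta\ge0$. The evolution is unitary and is defined for all real $\beta$. The probability of finding $b>B$ at time $\beta$ is
\begin{equation}
\mathcal{P}_\beta(B)=\int_{\ln B}^\infty|\varphi_\beta|^2dx.
\end{equation}
The measure is now fixed by the ordering. For the second ordering of Ref.~\cite{ABCC} it is proportional to $|\Psi|^2y^{-2}dy$ with $y=b^{3/2}$, which determines the weight left free there.

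We call a state admissible if $\varphi_0$ is in the domain of the evolution operator $\Theta$, that is, if $\langle p_\beta^4\rangle$ is finite. These states are dense. The mean and the dispersion of $\Theta=p_\beta^2/\hbar^2$,
\begin{equation}
E=\langle\varphi_\beta,\Theta\varphi_\beta\rangle\ge0,\qquad \Delta=\|(\Theta-E)\varphi_\beta\|,
\end{equation}
do not depend on $\beta$. We use this value of $E$ in Eqs.~\eqref{voc} and \eqref{xi}, with $\varphi=\varphi_\beta$. Writing $\|\cdot\|_y$ for the norm of $L^2(y,\infty)$, we have at all times
\begin{equation}
\|\xi\|_{x_0}\le\gamma\equiv\Delta+r_0+\eta^2.
\end{equation}

We first relate the norm of the tail of $\varphi$ to the amplitude $C$. For $x\ge y\ge x_0$, the Cauchy-Schwarz inequality gives
\begin{equation}
|C(x)-C(y)|\le\gamma\sqrt{\ell(y)/2}.
\label{osc}
\end{equation}
Hence $C(\infty)$ exists, and
\begin{equation}
\big\|\varphi-C_+(y)h-C_-(y)\bar h\big\|_y\le\gamma\,\ell(y).
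\label{rem}
\end{equation}
The interference between $h$ and $\bar h$ is small. Since $1/Q$ decreases to zero, an integration by parts yields
\begin{equation}
\Big|\int_y^\infty h^2dx\Big|=\frac12\Big|\int_y^\infty\frac{1}{Q}\,d\big(e^{-2iS}\big)\Big|\le\frac{1}{Q(y)}\le\frac{\eta\,\ell(y)}{2\sqrt{Q(y)}}.
\end{equation}
Combining this with Eq.~\eqref{rem}, we arrive at
\begin{equation}
\Big|\,\|\varphi\|_y-|C(y)|\sqrt{(1+\theta)\,\ell(y)}\,\Big|\le\gamma\,\ell(y),\qquad |\theta|\le\frac{\eta}{2\sqrt{Q(y)}}.
\label{key}
\end{equation}

Next, let $b_1=e^{x_1}$ be the smallest value of $b\ge b_0$ at which
\begin{equation}
\sqrt U\ge\max\big\{\sqrt E,\ \gamma/3\big\},
\label{b1}
\end{equation}
and write $\ell_1=\ell(x_1)$. Then $\gamma\ell_1\le1$ by Eq.~\eqref{ell}. Also $\sqrt{Q(x_1)}\ge\eta^2/3\ge2\eta$, so $|\theta|\le1/4$ at $y=x_1$. Since $\|\varphi\|_{x_1}\le1$, Eq.~\eqref{key} gives $|C(x_1)|\le4/\sqrt{3\ell_1}$. Equation \eqref{osc} extends this to all $x\ge x_1$, with the result
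\begin{equation}
|\varphi|^2\le2\Big(\frac{4}{\sqrt3}+\frac{1}{\sqrt2}\Big)^2\frac{|h|^2}{\ell_1}\le19\,\frac{|h|^2}{\ell_1}.
\end{equation}

Finally, for $x\ge x_1$ and $d\ge0$ we have $Q(x+d)\ge e^{6d}U(x)\ge e^{6d}Q(x)/2$, and hence $\ell(x_1+d)\le\sqrt2\,e^{-3d}\ell_1$. Because $19\sqrt2<27$, this proves our main result. \emph{For every fluid in the class \eqref{class}, every allowed ordering, every self-adjoint extension and every admissible state,}
\begin{equation}
\mathcal{P}_\beta(B)\le\Big(\frac{b_*}{B}\Big)^3\qquad\textit{for all }\beta\in\mathbb{R}\textit{ and all }B\ge b_*\equiv3b_1.
\label{main}
\end{equation}

The scale $b_*$ depends on the state only through $E$ and $\Delta$. It does not otherwise involve the extension or the early universe. The bound has no classical counterpart, since a classical solution has a sharp value of $p_\beta$ and still exceeds every $B$. The mechanism is reflection. The current is $-\mathrm{Im}(\bar\varphi\varphi')=|C_+|^2-|C_-|^2$, and it vanishes at infinity for any extension that does not couple the two ends of the interval. The expanding wave then returns entirely as a contracting one.

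\subsection{Optimality of the exponent}
Letting $y\to\infty$ in Eq.~\eqref{key} and using $G/b^6\to2$, we get
\begin{equation}
\lim_{B\to\infty}B^3\,\mathcal{P}_\beta(B)=\frac{\hbar\sqrt\kappa}{12\sqrt3}\,|C(\infty;\beta)|^2.
\label{tail}
\end{equation}
We now show that no choice of state can make this coefficient vanish, except on a null set of times.

Equations \eqref{osc} and \eqref{key} hold for any function in the domain of $\Theta$ if $\gamma$ is replaced by $\|\xi\|_{x_0}$. Applied at a fixed large $y$, they show that $C_\pm(\infty)$ are linear functionals bounded by a multiple of $\|\varphi\|+\|\Theta\varphi\|$. By the spectral theorem,
\begin{equation}
C_\pm(\infty;\beta)=\int_{[0,\infty)}e^{-i\beta k}\,d\mu_\pm(k)
\end{equation}
for two finite complex measures $\mu_\pm$. These functions extend to bounded analytic functions in the lower half $\beta$-plane. Such a function is identically zero if its boundary values vanish on a set of positive measure \cite[Theorem 2.2]{Duren}.

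Suppose then that $C(\infty;\beta)=0$ on a set of positive measure, so that $\mu_\pm=0$. For non-real $\zeta$, the function $v_\zeta=(\Theta-\zeta)^{-1}\varphi_0$ has amplitudes $C_\pm(\infty)=\int(k^2-\zeta)^{-1}d\mu_\pm=0$. Integrating Eqs.~\eqref{voc} from infinity gives
\begin{equation}
v_\zeta(x)=\int_x^\infty\mathrm{Im}\big[h(x)\bar h(y)\big]\,\big[(E-\zeta+r+\delta)v_\zeta-\varphi_0\big](y)\,dy.
\end{equation}
This is a Volterra equation for the bounded function $v_\zeta/|h|$. The $n$th term of its iteration is at most $\sqrt{\ell}\,[(|E-\zeta|+r_0+\eta^2)\ell]^n/n!$. Hence $v_\zeta(x)$ extends to an entire function of $\zeta$ for $x\ge x_0$. Solving $(\Theta-\zeta)v_\zeta=\varphi_0$ towards smaller $x$ gives the same conclusion, locally uniformly, on the whole interval.

For any test function $g$ of compact support, $\langle g,(\Theta-\zeta)^{-1}\varphi_0\rangle$ is therefore entire. Its spectral measure vanishes by the Stieltjes inversion formula, so $\langle g,\varphi_0\rangle=0$. This contradicts $\|\varphi_0\|=1$. Consequently, \emph{for every admissible state the limit \eqref{tail} is strictly positive for almost every $\beta$.}

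\subsection{Expected values of the physical quantities}
Let $W(b)\ge0$ be continuous and non-decreasing for $b\ge b_0$. As in Ref.~\cite{ABCC}, we are concerned with the contribution of the phantom era, $\langle W\rangle_\beta=\int_{x_0}^\infty W|\varphi_\beta|^2dx$. By Fubini's theorem,
\begin{equation}
\int_{b_*}^\infty\mathcal{P}_\beta\,dW\le\langle W\rangle_\beta\le W(b_*)+\int_{b_*}^\infty\mathcal{P}_\beta\,dW.
\end{equation}
Inserting Eq.~\eqref{main} on the right, we obtain
\begin{equation}
\sup_\beta\,\langle W\rangle_\beta\le3\int_1^\infty W(b_*z)\,\frac{dz}{z^4}.
\label{W}
\end{equation}
Inserting Eq.~\eqref{tail} on the left shows that, if this integral diverges, then $\langle W\rangle_\beta=\infty$ for almost every $\beta$. The criterion is thus necessary and sufficient. In the applications below, a star denotes a value at $b=b_*$.

\begin{itemize}
\item Any phantom fluid:

For $b\ge b_*$, Eq.~\eqref{XY} gives $u\le\sqrt{us}=b^2/a^2\le b^2/a_*^2$. Therefore
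\begin{equation}
\sup_\beta\,\langle\lambda+\kappa\rho\rangle_\beta\le3\sqrt{u_*s_*}.
\label{ubound}
\end{equation}
We represent $H^2$ through the Friedmann equation \eqref{hubble}, placing one factor of $p_\beta$ on each side of the anisotropy term. Using $G\le2b^6$ and $u/b^6\le a_0^{-2}b_0^{-4}$, we find
\begin{equation}
\sup_\beta\,\langle H^2\rangle_\beta\le\frac{\sqrt{u_*s_*}}{\kappa}+\frac{\hbar^2E}{144\,a_0^2b_0^4}.
\label{Hbound}
\end{equation}
Both bounds hold however violent the classical event is. There is no such general bound on the pressure. For a sudden event $a$ and $u$ stay finite, so $s$ grows as $b^4$ and $\langle s\rangle_\beta$ diverges.

\item The LR and LSBR:

Here $\rho$ and $|p|$ grow as powers of $\ln b$, so all their moments are bounded in time. To be explicit, let $U_0=U(x_0)$ and
\begin{equation}
\mathcal{N}=\max\Big\{1,\ \sqrt{\frac{E}{U_0}},\ \frac{\gamma}{3\sqrt{U_0}}\Big\},\qquad L=1+\ln(27\mathcal{N}).
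\end{equation}
Since $U\ge U_0(b/b_0)^6$, we have $b_*^3\le27\mathcal{N}b_0^3$. Since $\nu\le1$, we have $a/a_0\le b/b_0$. Under the weight in Eq.~\eqref{W}, $3\ln z$ has unit mean and unit variance. Equations \eqref{models} then give, at all times,
\begin{equation}
\langle\rho_{LSBR}\rangle_\beta\le\rho_0+AL,\qquad \langle\rho_{LR}\rangle_\beta\le\Big(\sqrt{\rho_0}+\frac{AL}{2}\Big)^2+\frac{A^2}{4}.
\label{LRbound}
\end{equation}
These ceilings depend only logarithmically on the state.

For the physical scale factor, $a^n=b^n(us)^{-n/4}$. At $n=3$ the integral \eqref{W} behaves as $\int^\infty x^{-3}dx$ for the LR and as $\int^\infty x^{-3/2}dx$ for the LSBR, and both converge. Hence, for $n>0$, $\langle a^n\rangle_\beta$ is bounded if and only if $n\le3$. In particular, the physical volume is bounded.

\item The BR:

Now $b\propto a^{1+\epsilon/2}$ asymptotically. For $n>0$, $\langle\rho^n\rangle_\beta$ is bounded if and only if $n<3/2+3/\epsilon$, and $\langle a^n\rangle_\beta$ is bounded if and only if $n<3+3\epsilon/2$.
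\end{itemize}

The Born-Infeld structure is essential for these conclusions. In GR one has $x=\ln a$ and $U=48a^6\rho/\hbar^2$, which obeys Eq.~\eqref{Uprop} for the three rip models. The preceding proofs then show that, at almost every time, the tail probability is comparable to $\ell$, that is, to $a^{-3}\rho^{-1/2}$. The expected volume behaves as $\int^\infty\rho^{-1/2}dx$ and is infinite for the LR and LSBR. The expected density is infinite for a BR with $w\le-3$. In the EiBI theory all of these are finite, because the tail is governed by $b$, which grows faster than $a$.

\section{The EiBI quantum geometrodynamics: The cosmic time as a clock}
We now ask whether the avoidance also holds in the time of comoving observers. We return to the isotropic model, $p_\beta=0$, and add Brown-Kucha\v{r} dust \cite{Brown} coupled to the physical metric. This adds $2P(\dot T-N)$ to the Lagrangian \eqref{lag}. The variable $T$ is then the cosmic time and its momentum is $2P$. The previous formulas hold with
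\begin{equation}
m\to m+\kappa P,\qquad u\to u+\kappa P/a^3,\qquad s\to s.
\end{equation}
Let the dust mass $P$ range over a compact interval $K\subset[0,\infty)$. We assume that the total fluid satisfies Eq.~\eqref{class} and $us\ge36$ for all $P\in K$. For the BR, LR and LSBR this only requires $a_0$ to be large enough. Equation \eqref{Uprop} then holds with $\eta=8$ beyond a common $x_0$.

\subsection{Wave packets and their current}
The solutions of the WDW equation are
\begin{equation}
\varphi(x,T)=\int_K\varphi_P(x)\,e^{2iPT/\hbar}dP,\qquad \varphi_P''+\big[U(x,P)-r\big]\varphi_P=0.
\label{packet}
\end{equation}
By Eq.~\eqref{gronwall} with $E=0$, they are labelled by two amplitudes $C_\pm(\infty;P)$, which we take to be arbitrary functions in $L^2(K)$. The Cauchy-Schwarz inequality gives $\sup_T|\varphi|=O(b^{-3/2})$. For the orderings in Eq.~\eqref{dewitt}, all of these packets satisfy the DeWitt criterion.

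In contrast with GR, $U$ is not linear in $P$, so this is not a Schr\"odinger equation. We keep the full dependence on $P$ and use the WDW current through the surfaces of constant $b$ \cite{Vilenkin,KKP},
\begin{equation}
J(x,T)=-\mathrm{Im}(\bar\varphi\,\partial_x\varphi).
\end{equation}
Its integral over $T$ does not depend on $x$, by Plancherel's theorem and the constancy of the Wronskian.

\subsection{The current at the doomsday}
We first determine how the phase $S$ depends on $P$. The stationarity of $G$ in $a$ gives $\partial_PG=2\kappa m$ at fixed $b$. With $\hbar\sqrt U=12b^3H_q$, this yields
\begin{equation}
\partial_P\sqrt U=\frac{2X}{\hbar H_q}=\frac2\hbar\frac{dt}{dx}.
\end{equation}
Differentiating $b^4=a^4us$ at fixed $b$ gives $\partial_P\ln a=-\kappa\nu/(4m)$, and therefore
\begin{equation}
\partial_Pm=\kappa\Big(1-\frac{3\nu s}{4u}\Big).
\end{equation}
This lies between $0$ and $\kappa$ by Eq.~\eqref{nu}. Thus $|\partial_P^2G|\le2\kappa^2$, while $|\partial_PG|\le2\kappa b^3$ and $G\ge3b^6/2$. It follows that $\partial_P^2\sqrt U=O(b^{-3})$ uniformly on $K$, which is integrable in $x$.

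Fix $P_0\in K$, and let $t(x)$ be the classical cosmic time elapsed since $x_0$ for that mass. Taylor's theorem now gives
\begin{equation}
S(x,P)=\vartheta(x)+\frac{2P}{\hbar}t(x)+\chi(x,P),\qquad \vartheta=S(x,P_0)-\frac{2P_0}{\hbar}t(x),
\end{equation}
where $\chi$ converges uniformly on $K$ to a function $\chi_\infty(P)$ as $x\to\infty$. Define the profiles
\begin{equation}
F_\pm(T)=\int_KC_\pm(\infty;P)\,e^{\mp i\chi_\infty(P)}e^{2iPT/\hbar}dP.
\end{equation}
They determine the solution, and they can be any two square integrable functions with frequencies in $2K/\hbar$.

Write $\bar U=U(x,P_0)$. Uniformly on $K$ we have $U/\bar U\to1$ and $h'/(\sqrt Uh)\to-i$, and Eq.~\eqref{gronwall} is uniform as well. Inserting Eqs.~\eqref{voc} into Eq.~\eqref{packet} and using Plancherel's theorem, we obtain
\begin{align}
\bar U^{1/4}\varphi&=e^{-i\vartheta}F_+\big(T-t(x)\big)+e^{i\vartheta}F_-\big(T+t(x)\big)+o(1),\nonumber\\
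i\bar U^{-1/4}\partial_x\varphi&=e^{-i\vartheta}F_+\big(T-t(x)\big)-e^{i\vartheta}F_-\big(T+t(x)\big)+o(1),
\end{align}
where the remainders tend to zero in $L^2(dT)$. The current is the real part of the conjugate of the first line times the second. The cross terms cancel, and
\begin{equation}
\lim_{x\to\infty}\int\Big|\,J(x,T)-\big|F_+\big(T-t(x)\big)\big|^2+\big|F_-\big(T+t(x)\big)\big|^2\Big|\,dT=0.
\label{flux}
\end{equation}
A similar rigid profile was found in Ref.~\cite{KKP}, in the anisotropy variables, for GR with constant $w$. There are now two cases.

\begin{itemize}
\item Finite $t_\infty$, as for the BR:

The boundary condition $F_-(T)=F_+(T-2t_\infty)$ gives $\int|J|\,dT\to0$ for any $F_+$. The expanding packet is reflected at the classical time of the doomsday.

\item Infinite $t_\infty$, as for the LR and LSBR:

The two profiles move apart, towards $T=+\infty$ and $T=-\infty$. For any fixed $T_1$,
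\begin{equation}
\int_{T_1}^\infty J\,dT\to\|F_+\|^2,\qquad \int|J|\,dT\to\|F_+\|^2+\|F_-\|^2.
\end{equation}
The whole expanding branch therefore crosses surfaces of arbitrarily high density. It does so at the classical time, up to a spread that does not grow, and no choice of $F_-$ can prevent it.
\end{itemize}

We conclude that \emph{a non-zero packet with $\int|J|\,dT\to0$ exists if and only if the doomsday lies at a finite cosmic time.} This holds for every allowed factor ordering.

\section{Conclusions}
The EiBI constraints send every phantom doomsday in the class \eqref{class} to infinite auxiliary scale factor, and they control the exact WDW potential and its first two derivatives. With the anisotropy as a clock, this turns the indications of avoidance in Refs.~\cite{ABCC,BC16,BCC18} into the bound \eqref{main}, which is uniform in time and has the optimal exponent. The expected density and squared Hubble rate are bounded for all of these fluids. For the LR and LSBR we also obtained explicit ceilings on the density and a bounded physical volume, whereas the volume diverges in the same quantization of GR.

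The avoidance of the LR and LSBR does not extend to every clock. In cosmic time their current cannot be cancelled by any boundary condition, even for wave functions that obey the DeWitt criterion, while the current into a BR can. This is the pattern anticipated in Refs.~\cite{Gotay,Gielen}, established here for a constraint that is non-linear in the clock momentum. The cosmic time result concerns the conserved current, and we have not constructed a Schr\"odinger evolution for that clock. All our results are for a perfect fluid in minisuperspace. Whether similar bounds hold for the phantom scalar field of Ref.~\cite{ABCC18} remains open.

\end{document}
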